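\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\newcommand{\Ind}{\mathrm{Ind}}
\renewcommand{\Cap}{\mathrm{Cap}}
\newcommand{\FCC}{\mathrm{FCC}}
\newcommand{\FCP}{\mathrm{FCP}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Optimal Linear Programming Approximations for\\ Index Coding on Special Graph Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In index coding, a sender broadcasts to clients who already know some of each other's messages, as recorded by a side information graph. Agarwal, Flodin and Mazumdar showed that on $k$-colorable graphs a simple linear program (LP) approximates the optimal broadcast rate within a factor $k/2$, and the storage capacity within a factor $2-2/k$. They also gave constant factors for planar and disk graphs.

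We prove that both constants are optimal for every $k$. Their LP attains them in the limit on $k$-colorable graphs of arbitrarily large girth. Moreover, no LP of polynomial size does better, even if it is tailored to the graph and only the message lengths vary. In contrast, polynomial-size LPs achieve the factor $1+\eps$ for both quantities on planar graphs, graphs excluding a fixed minor, and disk graphs of bounded clique number. They achieve it for the storage capacity on all disk graphs. All guarantees are relative to the best nonlinear code over any alphabet.
\end{abstract}

\section{Introduction}

The index coding problem of Birk and Kol \cite{BK} is specified by a graph $G$ on $N$ vertices, which in this paper is always undirected. A sender holds a $b$-bit message for each vertex. The client at a vertex wants the message of that vertex and knows the messages of its neighbors. Let $\beta_b(G)$ be the least number of bits in a broadcast from which every client can decode. This is subadditive in $b$, and the \textbf{broadcast rate} is
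\[
\Ind(G)=\inf_b \beta_b(G)/b=\lim_{b\to\infty}\beta_b(G)/b .
\]
A \textbf{storage code} on $G$ is a set $\mathcal C\subseteq\Sigma^{V(G)}$ in which the symbol at each vertex is a function of the symbols at its neighbors. The \textbf{storage capacity} $\Cap(G)$ is the supremum of $\log_{|\Sigma|}|\mathcal C|$ over all alphabets and storage codes. Mazumdar \cite{Maz} proved that $\Cap(G)=N-\Ind(G)$.

No algorithm is known that computes these quantities to a prescribed accuracy. The usual substitutes are the fractional clique cover number $\FCC(G)\ge\Ind(G)$ and the fractional clique packing number $\FCP(G)=N-\FCC(G)\le\Cap(G)$. We ask how much can be gained by replacing them with other linear programs.

\subsection{Related Work}

Extending work on planar graphs \cite{AK,MMV}, Agarwal, Flodin and Mazumdar \cite[Theorems 1 and 2]{AFM} proved that a graph of chromatic number $k\ge2$ satisfies
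\begin{equation}\label{eq:afm}
\frac{\Cap(G)}{\FCP(G)}\le 2-\frac2k,\qquad \frac{\FCC(G)}{\Ind(G)}\le\frac k2 .
\end{equation}
They suggested that the second bound should be improvable, and asked whether stronger LP schemes have better factors on special families. They also obtained the factor $3/2$ for $\Cap$ on disk graphs and the factor $3$ for $\Ind$ on unit disk graphs.

Polyhedral results refine some of these bounds. Singh's theorem on vertex cover \cite{Singh} allows $k$ in the first bound to be the fractional chromatic number. The imperfection ratio of Gerke and McDiarmid \cite{GM} bounds $\FCC/\alpha$, where $\alpha$ is the independence number, and gives the factor $2.155$ for unit disk graphs. For general graphs the best known factors are $2$ for $\Cap$ \cite{Maz} and $O(N/\log^2N)$ for $\Ind$ \cite{CH24}. Perles and Weinstein \cite{PW} find optimal codes on graphs of bounded treewidth, among scalar linear codes over a fixed field.

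Hardness of approximation is known for a fixed alphabet, under a variant of the Unique Games Conjecture \cite{LS}, and for scalar linear codes \cite{CH23}. Chen \cite{Chen} showed that exact comparison of the broadcast rate of a directed graph with an integer is undecidable. None of these results gives an approximation gap for $\Ind$ itself.

Blasiak, Kleinberg and Lubetzky \cite{BKL} found triangle-free graphs with $\Ind\le 3N/8$. Later constructions reach $\Ind=o(N)$ \cite{GH,BSY,HX}, even without short odd cycles \cite{GH}; see also \cite{BZ}. To show that \eqref{eq:afm} is sharp, one needs $k$-colorable examples that approach the extreme value $N/k$. Bazzi, Fiorini, Pokutta and Svensson \cite{BFPS} proved that small LPs cannot beat the factor $2$ for vertex cover. Their theorem does not transfer to our problem, because a graph with no large independent set need not have a short index code.

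\subsection{Contributions}

\subsubsection{Optimality for Graphs with Small Chromatic Number}
We show that \eqref{eq:afm} is sharp for every $k$, and that no polynomial-size LP improves either constant. The codes come from the lifted Reed--Solomon codes of Guo, Kopparty and Sudan \cite{GKS}. The bound on LP size follows the method of Chan, Lee, Raghavendra and Steurer \cite{CLRS}. Our graphs have too large a degree for its usual form, so we use random affine embeddings in place of random injections. This requires local distributions on whole affine subspaces, which we obtain from a signed percolation process.

\subsubsection{Approximation Schemes for Planar and Disk Graphs}
We replace the constant factors for these families by $1+\eps$, with the qualifications shown in Table~\ref{tab}. The LP covers the graph by optimal codes on small subgraphs. Its analysis uses the separator method of Lipton and Tarjan \cite{LT}.

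\subsubsection{Paper Overview}
Section~\ref{sec:defs} gives definitions and Section~\ref{sec:results} states the results. Section~\ref{sec:upper} proves the approximation guarantees. Section~\ref{sec:lower} constructs the extremal graphs and proves the bound on LP size. Section~\ref{sec:further} describes what remains open.

\section{Prerequisites}\label{sec:defs}

We write $[k]=\{1,\dots,k\}$, and $G[S]$ for an induced subgraph. An \textbf{$r$-flat} is an affine subspace of dimension $r$. We use the following standard facts.
\begin{itemize}
\item $\alpha(G)\le\Ind(G)\le\FCC(G)$ \cite{BKL}.
\item Deleting vertices or adding edges does not increase $\Ind$. Hence $\Cap(G)\le\Cap(G-Z)+|Z|$ for every vertex set $Z$.
\item $\Cap$, and therefore $\Ind$, is additive over connected components. Indeed, a storage code projects to a storage code on each component, and a product of such codes is a storage code.
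\item (Nemhauser--Trotter \cite{NT}.) In polynomial time one can partition $V(G)$ into $V_0,V_1,V_{1/2}$ so that all neighbors of $V_0$ lie in $V_1$, the set $V_1$ can be matched into $V_0$, and $H=G[V_{1/2}]$ has a fractional perfect matching. With the preceding facts, this gives
\begin{equation}\label{eq:nt}
\Cap(G)=|V_1|+\Cap(H),\qquad \Cap(H)\ge|V(H)|/2 .
\end{equation}
\end{itemize}

A family of graphs is \textbf{hereditary} if it is closed under induced subgraphs. It is \textbf{hyperfinite} if for each $\delta>0$ there is an $s$ such that every $N$-vertex member breaks into components of at most $s$ vertices after deleting at most $\delta N$ vertices. A hereditary family with balanced separators of size $O(\sqrt N)$ is hyperfinite, by recursive separation \cite{LT}. This covers planar graphs, graphs excluding a fixed minor \cite{AST}, and intersection graphs of disks with bounded clique number \cite{MTTV}.

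A \textbf{rate LP} for $G$ is a polyhedron $Q$ of points $(w,\tau,y)$, with $w\in\mathbb R^{V(G)}$, $\tau\in\mathbb R$ and any number of auxiliary variables $y$, such that
\begin{equation}\label{eq:sound}
\tau\ge\sum_{v\in I}w_v\qquad\text{for all }(w,\tau,y)\in Q\text{ and all independent sets }I .
\end{equation}
Here $w_v$ is the length of the message of $v$, and $\tau$ is the length of the broadcast. Condition \eqref{eq:sound} is necessary for achievability, so every polyhedral inner bound on the capacity region gives a rate LP. The \textbf{size} of $Q$ is its number of inequalities. Equations are free, and the coefficients may depend on $G$ in any way.

For $S\subseteq V(G)$ put
\[
\lambda_Q(S)=\min\{\tau:(\mathbf 1_S,\tau,y)\in Q\text{ for some }y\},
\]
with value $\infty$ if there is no such point. The LP estimates $\Ind(G[S])$ by $\lambda_Q(S)$ and $\Cap(G[S])$ by $|S|-\lambda_Q(S)$. Its approximation factors are the worst ratios over all $S$. This is the analogue of the fixed-graph model in \cite{BFPS}. Some input must vary, since otherwise an LP could simply record the answer.

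Fractional covering by vertices and edges is a rate LP of size $O(N^2)$. The proofs in \cite{AFM} show that on $k$-colorable graphs it already has both factors in \eqref{eq:afm}.

\section{Main Results}\label{sec:results}

Table~\ref{tab} compares our results with those of \cite{AFM}. Proofs are deferred to the next two sections.

\begin{table}[ht]
\centering
\caption{Approximation factors. ``Optimal'' means optimal among rate LPs of polynomial size.}\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|}
\hline
Family & $\Cap$ in \cite{AFM} & $\Cap$ here & $\Ind$ in \cite{AFM} & $\Ind$ here\\ \hline
$k$-colorable & $2-2/k$ & optimal & $k/2$ & optimal\\
Unrestricted & $2$ & optimal & $O(N\frac{\log\log N}{\log N})$ & no constant for such LPs\\
Planar & $3/2$ & $1+\eps$ & $2$ & $1+\eps$\\
Excluded minor & $2-2/\chi$ & $1+\eps$ & $\chi/2$ & $1+\eps$\\
Disk, bounded clique number & $3/2$ & $1+\eps$ & $\chi/2$ & $1+\eps$\\
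Unit disk & $3/2$ & $1+\eps$ & $3$ & $1+\eps$ for most radii\\
Disk & $3/2$ & $1+\eps$ & $O(N\frac{\log\log N}{\log N})$ & ---\\ \hline
\end{tabular}
\end{table}

\subsection{Results for Graphs with Small Chromatic Number}

A $k$-colorable graph has $\Ind\ge N/k$, with equality for disjoint $k$-cliques. The same rate can be approached with no short cycles at all.

\begin{theorem}\label{thm:girth}
For all $k\ge2$, $g\ge3$ and $\eps>0$ there is a graph $G$ with chromatic number $k$, girth greater than $g$, and
\[
\Ind(G)\le(1/k+\eps)|V(G)| .
\]
Consequently, over graphs of chromatic number $k$,
\[
\sup\frac{\Cap(G)}{\FCP(G)}=2-\frac2k,\qquad\sup\frac{\FCC(G)}{\Ind(G)}=\frac k2 .
\]
\end{theorem}

Our main theorem extends this from clique covers to all small linear programs.

\begin{theorem}\label{thm:lp}
Fix integers $k\ge2$ and $c\ge1$, and let $0<\eps<1/2$. For infinitely many $N$ there is a $k$-colorable graph $U$ on $N$ vertices with the following property. For every rate LP $Q$ for $U$ of size at most $N^c$, there is a nonempty $S\subseteq V(U)$ with
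\[
\Ind(U[S])\le(1/k+\eps)|S|\qquad\text{and}\qquad\lambda_Q(S)>(1/2-\eps)|S| .
\]
\end{theorem}

Thus the best factors that polynomial-size rate LPs achieve on $k$-colorable graphs are exactly $2-2/k$ for $\Cap$ and $k/2$ for $\Ind$. Letting $k$ grow, on general graphs the best factor for $\Cap$ is $2$, and there is no constant factor for $\Ind$.

For arbitrary algorithms we have only a reduction. It shows that beating either constant would solve the open problem of beating the factor $2$ on all graphs.

\begin{theorem}\label{thm:red}
Suppose that for some $k\ge3$ an algorithm approximates $\Ind$ on $k$-colorable graphs within a constant factor below $k/2$, or approximates $\Cap$ on them within a constant factor below $2-2/k$. Then one call to it, with polynomial extra time, approximates $\Cap$ on all graphs within a constant factor below $2$.
\end{theorem}

\subsection{Results for Planar and Disk Graphs}

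For integers $s,b\ge1$, let $\LP_{s,b}(G)$ be the value of the following program. It has a variable $\rho_S$ for each nonempty set $S$ of at most $s$ vertices.
\begin{align*}
\text{min.}\quad&\sum_S\rho_S\,\beta_b(G[S])/b\\
\text{s.t.}\quad&\sum_{S\ni v}\rho_S=1\quad\text{for all }v\in V(G),\qquad\rho_S\ge0 .
\end{align*}
With right-hand sides $w_v$ it is a rate LP. For fixed $s$ and $b$ it is solvable in polynomial time, because its coefficients come from a finite table. Time-sharing optimal codes for the graphs $G[S]$ gives an index code of rate $\LP_{s,b}(G)$. Time-sharing the largest fibers of their encoders gives a storage code of rate at least $N-\LP_{s,b}(G)$.

\begin{theorem}\label{thm:ptas}
Let $\mathcal F$ be a hereditary family and let $\eps>0$.
\begin{enumerate}
\item[(a)] If $\mathcal F$ is hyperfinite, there are $s,b$ such that $\LP_{s,b}(G)\le(1+\eps)\Ind(G)$ for all $G\in\mathcal F$.
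\item[(b)] If for every $\omega$ the $K_\omega$-free members of $\mathcal F$ form a hyperfinite family, there are $s,b$ such that $\Cap(G)\le(1+\eps)(N-\LP_{s,b}(G))$ for all $N$-vertex $G\in\mathcal F$.
\end{enumerate}
\end{theorem}

Both parts apply to graphs excluding a fixed minor, including planar graphs and graphs of bounded treewidth. Both also apply to disk graphs of bounded clique number, including the $\lambda$-precision unit disk graphs of \cite{AFM}. Part (b) applies to all disk graphs. No geometric representation is needed. The theorem gives a polynomial-time algorithm for each fixed $\eps$, but we do not know how to compute $b$ from $\eps$.

Large cliques can also be handled for $\Ind$, at most radii. For a finite set $P$ in the plane, let $G_\rho(P)$ join the points at distance at most $\rho$.

\begin{theorem}\label{thm:udg}
For each $\eps>0$ there is a polynomial-time algorithm that, given $P$ and $\rho\in[1,2]$, produces an index code for $G_\rho(P)$. For every $P$, the set of $\rho$ at which its rate exceeds $(1+\eps)\Ind(G_\rho(P))$ has Lebesgue measure at most $\eps$.
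\end{theorem}

\section{Proofs of the Approximation Guarantees}\label{sec:upper}

\subsection{Bounds Using Separators}

\begin{lemma}\label{lem:add}
For a hyperfinite family and $\delta>0$, there are $s,b$ such that every $N$-vertex member $G$ satisfies $\LP_{s,b}(G)\le\Ind(G)+2\delta N$.
\end{lemma}
\begin{proof}
Take $s$ from the definition of hyperfiniteness. Choose $b$ so that $\beta_b(H)/b\le\Ind(H)+\delta$ for each of the finitely many graphs $H$ on at most $s$ vertices. Let $Z$ be the deleted set. Cover $G$ by the singletons of $Z$ and the components $H$ of $G-Z$. The cost is at most
\[
|Z|+\sum_H(\Ind(H)+\delta)\le\Ind(G-Z)+2\delta N\le\Ind(G)+2\delta N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
(a) Let $s_0$ be the component size for $\delta=1/2$. Picking one vertex from each component shows that $\Ind(G)\ge\alpha(G)\ge N/(2s_0)$. Now apply Lemma~\ref{lem:add} with $\delta=\eps/(4s_0)$.

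(b) Fix $\omega\ge2$ and $\delta>0$. Apply Lemma~\ref{lem:add} to the $K_\omega$-free members of $\mathcal F$, and increase $s$ so that $s\ge\omega$. Let $K$ be the union of a maximal collection of disjoint $\omega$-cliques of $G$. Take the partition $V_0,V_1,V_{1/2}$ of $G-K$. Then $H=G[V_{1/2}]$ is $K_\omega$-free, and \eqref{eq:nt} gives
\[
\Cap(G)\le|K|+|V_1|+\Cap(H).
\]
Cover $K$ by its cliques, $V_0\cup V_1$ by the matching and singletons, and $H$ as in the lemma. Since $|V(H)|\le2\Cap(H)$,
\[
N-\LP_{s,b}(G)\ge(1-1/\omega)|K|+|V_1|+(1-4\delta)\Cap(H).
\]
It remains to take $\omega$ large and $\delta$ small.
\end{proof}

\subsection{Bounds for Unit Disk Graphs}

\begin{proof}[Proof of Theorem~\ref{thm:udg}]
Divide the plane into square cells of side $\eta\le1/8$. Let $H$ be the graph on the centers of the nonempty cells that joins centers at distance at most $\rho-2\eta$. It is a disk graph of degree $O(\eta^{-2})$. Theorem~\ref{thm:ptas} therefore gives a code for $H$ of rate at most $\sqrt{1+\eps}\,\Ind(H)$.

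In $G_\rho(P)$ each cell is a clique, and cells adjacent in $H$ are completely joined. Apply the code for $H$, taking the message of a cell to be the XOR of the messages in it. Each client recovers the XOR of its own cell, and then its own message. Choosing one point in each nonempty cell shows that $\Ind(H)\le\Ind(G_{\rho-4\eta}(P))$.

The function $f(\rho)=\ln\Ind(G_\rho(P))$ is nonincreasing. The $4\times4$ squares centered on a maximal independent set of $G_2(P)$ cover $P$. Each splits into $144$ squares of side $1/3$, and these are cliques of $G_{1/2}(P)$. Hence $f(1/2)-f(2)\le\ln144$, and
\[
\int_1^2\bigl(f(\rho-4\eta)-f(\rho)\bigr)\,d\rho\le4\eta\ln144 .
\]
The integrand exceeds $\frac12\ln(1+\eps)$ on a set of measure at most $8\eta\ln144/\ln(1+\eps)$. This is at most $\eps$ for small $\eta$, and outside this set the code has the required rate.
\end{proof}

\subsection{From Small Chromatic Number to General Graphs}

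\begin{proof}[Proof of Theorem~\ref{thm:red}]
By \eqref{eq:nt}, it suffices to treat an $N$-vertex graph $G$ with $\iota=\Ind(G)/N\le1/2$. Let $G'$ be the $k$-colorable graph on $V(G)\times[k]$ that joins $(x,i)$ to $(y,j)$ when $xy\in E(G)$ and $i\ne j$. We claim that
\[
\iota\le\frac{\Ind(G')}{kN}\le\iota+\frac1k .
\]
The first inequality holds because a code for $G'$ is a code for $G$ with messages $k$ times as long. For the second, broadcast a code for $G$ on each of the $k$ layers, and for each $x$ the XOR of its $k$ messages. Client $(x,i)$ decodes the messages of $(x,j)$ for $j\ne i$, and then its own.

Run the given algorithm on $G'$. In either case, for some fixed $\delta>0$, it yields a number $a\ge\Ind(G')/(kN)\ge\iota$ such that $a\le1/2-\delta$ whenever $\iota\le\delta$. Output $N\max(1/2,1-a)$, which is at most $\Cap(G)$. The approximation ratio is at most $1/(1/2+\delta)$ if $\iota\le\delta$, and at most $2(1-\delta)$ otherwise.
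\end{proof}

\section{Constructions and Lower Bounds}\label{sec:lower}

Throughout this section $q=2^e$, $A=\F_q^d$ and $n=|A|=q^d$. The dimension $d\ge2$ is fixed first, and $q$ is then taken large.

\subsection{Index Codes from Lines}

The first lemma is due to Guo, Kopparty and Sudan \cite{GKS}. We include its short proof.

\begin{lemma}\label{lem:lift}
Let $C$ be the space of functions $A\to\F_q$ that sum to zero on every line. For fixed $d$ and $\eta>0$, we have $\dim C\ge(1-\eta)n$ for all large $q$.
\end{lemma}
\begin{proof}
Let $B=\lceil\log_2d\rceil$. Call $a\in\{0,\dots,q-1\}^d$ good if the $e$-digit binary expansions of $a_1,\dots,a_d$ all vanish in some common block of $B$ consecutive positions. The fraction of $a$ that are not good is at most $(1-2^{-Bd})^{\lfloor e/B\rfloor}$, which tends to zero. The monomials $x^a$ are linearly independent functions, so it suffices to show that $x^a\in C$ for good $a$.

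By Lucas' theorem, the restriction of $x^a$ to a line with parameter $\xi$ is a combination of powers $\xi^m$ with $m=\sum_ia_i'$, where the binary digits of $a_i'$ are dominated by those of $a_i$. The sum $\sum_{\xi\in\F_q}\xi^m$ vanishes unless $m$ is a positive multiple of $q-1$.

Suppose $m>0$. Multiplication by $2$ modulo $q-1$ rotates binary digits. Rotating the zero block to the top gives $2^jm\equiv\sum_ia_i''\pmod{q-1}$ for some $j$, where $0\le a_i''\le q/2^B-1$ and not all $a_i''$ are zero. Thus $0<\sum_ia_i''\le q-d<q-1$, and $q-1$ does not divide $m$.
\end{proof}

For each $x\in A$ and each ordered pair $i\ne j$ in $[k]$, choose a line $L_{x,i,j}$ through $x$. Let $\Gamma$ be the graph on $A\times[k]$ that is the union of the stars with center $(x,i)$ and leaves $(L_{x,i,j}\setminus\{x\})\times\{j\}$. The second coordinate is a proper $k$-coloring.

\begin{lemma}\label{lem:code}
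For fixed $d$ and $\eta>0$ and all large $q$, every choice of lines gives $\Ind(\Gamma)\le(1+k\eta)n$.
\end{lemma}
\begin{proof}
View the messages as functions $f_1,\dots,f_k:A\to\F_q$. Broadcast $f_1+\dots+f_k$, together with the coset of each $f_j$ modulo $C$. This takes at most $n+k\eta n$ symbols.

The coset of $f_j$ determines its sum on every line. For $j\ne i$, client $(x,i)$ knows $f_j$ on $L_{x,i,j}\setminus\{x\}$, so it learns $f_j(x)$. It then obtains $f_i(x)$ from $f_1+\dots+f_k$.
\end{proof}

We will choose the lines independently at random, and use the following observation repeatedly.
\begin{quote}
$(\ast)$ Let $p\ne p'$ be points of $A$. A uniformly random line through $x$ can contain both only if $x$ is one of the $q$ points of the line $pp'$. In that case it does so with probability $(q-1)/(n-1)\le q/n$.
\end{quote}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Take $d=2g+1$, and choose the lines $L_{x,i,j}$ independently and uniformly. Given a cycle of length at most $g$, assign each of its edges to a star containing it. A star that is used receives one edge or two consecutive edges. The cycle therefore splits into $m\le g$ arcs in distinct stars. The two ends of an arc have distinct first coordinates, and both of these lie on the line of its star.

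The ends and the stars determine the cycle. By $(\ast)$, the expected number of short cycles is at most
\[
\sum_{m\le g}(kn)^m(k^2q)^m(q/n)^m\le g(k^3q^2)^g=o(n).
\]
Fix an outcome with $o(n)$ short cycles, and delete a vertex from each. The remaining graph $G$ has $N=(1-o(1))kn$ vertices. Lemma~\ref{lem:code}, with $\eta$ small, gives $\Ind(G)\le(1/k+\eps)N$.

We may assume $1/k+\eps<1/(k-1)$. Then $\alpha(G)<N/(k-1)$, so $\chi(G)=k$. As $G$ has no triangles, $\FCC(G)\ge N/2\ge\FCP(G)$. Letting $\eps\to0$ and using \eqref{eq:afm} gives both suprema.
\end{proof}

\begin{remark}
The exponential-size LP of \cite[Theorem 8]{AFM}, which combines local coloring with partial cliques, does not improve the constants either. It minimizes
\[
\max_v\sum_S\rho_S\min\{|S\setminus N[v]|,\ |S|-\delta(G[S])\}
\]
over fractional covers $\rho$, where $N[v]$ is the closed neighborhood and $\delta$ is the minimum degree. In a triangle-free graph $\delta(G[S])\le|S|/2$, so each minimum is at least $|S|/2-|S\cap N[v]|$. Averaging over $v$ shows that the value is at least $N/2-\Delta-1$, where $\Delta$ is the maximum degree. Now take many disjoint copies of a graph from Theorem~\ref{thm:girth}.
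\end{remark}

\subsection{A Sparse System of Lines}

From now on we use one line $L_x$ through each point $x$ of a set $X\subseteq A$. The \textbf{incidence graph} is the bipartite graph with a node for each point $p\in A$ and a separate node, called a \textbf{label}, for each $x\in X$. It joins $p$ to the label $x$ when $p\in L_x$. The \textbf{length} of a path or cycle in this graph is its number of labels. A \textbf{route} of a flat $F$ is the set of labels on a path of length at most $\ell$ between two distinct points of $F$.

The next lemma bounds the number of routes independently of $\ell$.

\begin{lemma}\label{lem:sparse}
Let $r,\ell\ge1$ be integers and let $\eta>0$. Put $t=(4r+2)^2$ and $d=4r+4\ell+5$. For all large $q$ there are a set $X$ with $|X|\ge(1-\eta)n$ and lines $L_x\ni x$, $x\in X$, such that
\begin{enumerate}
\item[(i)] the incidence graph has no cycle of length at most $2\ell$;
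\item[(ii)] every $r$-flat has at most $t$ routes.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $L_x$ independently and uniformly for all $x\in A$. By $(\ast)$, the expected number of cycles of length $j$ is at most $n^jq^j(q/n)^j=q^{2j}$. The sum over $j\le2\ell$ is $o(n)$.

For an $r$-flat $F$ and a set $\Lambda$ of labels, put $W=F\cup\bigcup_{x\in\Lambda}L_x$. An \emph{ear} for $(F,\Lambda)$ is a path of length at most $\ell$ between two distinct points of $W$ that uses no label of $\Lambda$. An \emph{ear sequence} for $F$ is a sequence of paths, each of which is an ear for $F$ and the labels of the earlier paths.

We count ear sequences with $h=2r+2$ terms. At each step the points and labels already listed determine $W$, and $|W|\le q^r+h\ell q\le q^{r+1}$. An ear of length $j$ can be listed in at most $|W|^2n^{j-1}q^j$ ways. Its labels are new, so it contributes an independent probability factor of at most $(q/n)^j$. There are at most $n^{r+1}$ flats. The expected number of pairs consisting of a flat and such a sequence is therefore at most
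\[
n^{r+1}\bigl(\ell q^{2r+2+2\ell}/n\bigr)^{2r+2}=\ell^{2r+2}q^{-(r+1)}=o(1).
\]
Fix an outcome with no such sequence and with at most $\eta n$ short cycles. Remove a label from each short cycle, and let $X$ be the set of remaining labels. This gives (i).

For (ii), fix $F$. Start from $\Lambda=\emptyset$, and repeatedly add to $\Lambda$ the labels of a shortest ear with labels in $X$. The process stops after at most $2r+1$ steps.

In a shortest ear, only the first and last lines can meet $W$. Indeed, a point of $W$ on an intermediate line differs from one of the two ends, and joining it to that end would give a shorter ear. So at most $4r+2$ labels in the final set $\Lambda$ have lines meeting $F$.

Every route is contained in $\Lambda$, since otherwise a maximal run of labels outside $\Lambda$ on its path would give a further ear. The first and last lines of the path meet $F$. By (i), their two labels determine all the labels between them. Hence there are at most $(4r+2)^2$ routes.
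\end{proof}

\subsection{A Signed Measure That Is Nonnegative on Flats}

For $x\in X$, define the event
\[
E_x=\{u\in\{0,1\}^A:\ u_x=1\text{ and }u_y=0\text{ for all }y\in L_x\setminus\{x\}\}.
\]
We construct a signed measure that gives every $E_x$ mass close to $1/2$, yet is a probability distribution when viewed on any $r$-flat. Random bipartitions of forests are a familiar source of Sherali--Adams gaps; see \cite{CMM}. Here we need correlations to vanish exactly beyond a fixed distance, and we arrange this through the choice of weights.

\begin{lemma}\label{lem:mu}
For the lines of Lemma~\ref{lem:sparse}, there is a signed measure $\mu$ on $\{0,1\}^A$ of total mass $1$ such that
\begin{enumerate}
\item[(i)] its marginal on the coordinates of any $r$-flat is nonnegative;
\item[(ii)] $\mu(E_x)\ge\frac12(1-t/\ell)$ for every $x\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\psi(j)=\max(0,1-j/\ell)^t$. Define a signed measure on subsets of $X$ by
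\[
\pi(\Lambda)=\sum_{\Lambda\subseteq\Lambda'\subseteq X}(-1)^{|\Lambda'\setminus\Lambda|}\psi(|\Lambda'|).
\]
It vanishes when $|\Lambda|\ge\ell$. M\"obius inversion gives $\pi\{\Lambda:\Lambda\supseteq O\}=\psi(|O|)$ for every $O\subseteq X$, so the total mass is $1$. For disjoint $O,Z\subseteq X$ with $|Z|\le t$,
\begin{equation}\label{eq:cyl}
\pi\{\Lambda:\Lambda\supseteq O,\ \Lambda\cap Z=\emptyset\}=\sum_{i}(-1)^i\binom{|Z|}{i}\psi(|O|+i)\ge0 .
\end{equation}
The inequality holds because the sum is an integral of $(-1)^{|Z|}\psi^{(|Z|)}$, which is nonnegative for $|Z|\le t$.

For $|\Lambda|<\ell$, let $T_\Lambda$ be the graph on $A$ with edges $xy$ for $x\in\Lambda$ and $y\in L_x\setminus\{x\}$. The incidence graph restricted to the labels $\Lambda$ is a forest by Lemma~\ref{lem:sparse}(i). Contracting each label $x$ into the point $x$ produces $T_\Lambda$, which is therefore also a forest. Let $\nu_\Lambda$ be the uniform distribution on its proper colorings $u\in\{0,1\}^A$, and set
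\[
\mu=\sum_{|\Lambda|<\ell}\pi(\Lambda)\,\nu_\Lambda .
\]

Fix an $r$-flat $F$. For $\Lambda\subseteq X$, let $\Lambda_F$ be the union of the routes of $F$ contained in $\Lambda$. If $|\Lambda|<\ell$ and two points of $F$ are connected in $T_\Lambda$, then they are already connected in its subforest $T_{\Lambda_F}$. So $\nu_\Lambda$ and $\nu_{\Lambda_F}$ have the same marginal on $F$, and
\begin{equation}\label{eq:marg}
\mu|_F=\sum_{|\Lambda'|<\ell}\pi\{\Lambda:\Lambda_F=\Lambda'\}\ \nu_{\Lambda'}|_F .
\end{equation}

We can determine $\Lambda_F$ by a decision tree. For each route in turn, test its labels for membership in $\Lambda$, stopping at the first absent one. There are at most $t$ routes, so each leaf records at most $t$ absent labels. By \eqref{eq:cyl}, each leaf has nonnegative $\pi$-measure. All coefficients in \eqref{eq:marg} are therefore nonnegative, which proves (i).

For (ii), take $F\supseteq L_x$. Then $\{x\}$ is a route, so $x\in\Lambda_F$ exactly when $x\in\Lambda$. The terms of \eqref{eq:marg} with $x\in\Lambda'$ thus have total weight $\psi(1)\ge1-t/\ell$. Each of them gives $E_x$ probability $1/2$, and the other terms are nonnegative.
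\end{proof}

\subsection{The Bound on LP Size (Proof of Theorem~\ref{thm:lp})}

We need a form of Chang's lemma \cite{Chang}, which is used in the same way in \cite{CLRS}. For a function $a$ on $\{0,1\}^\Omega$ and $T\subseteq\Omega$, put $\chi_T(z)=(-1)^{\sum_{p\in T}z_p}$ and $\hat a(T)=\E[a\chi_T]$. All expectations are under the uniform distribution.

\begin{lemma}\label{lem:chang}
Suppose $0\le a\le R$ and $\E a=1$, and let $\gamma>0$. There is a set $J\subseteq\Omega$ of size at most $2n\gamma^{-2}\ln R$ that contains every $T$ with $|T|\le n$ and $|\hat a(T)|>\gamma$.
\end{lemma}
\begin{proof}
Among these sets choose a maximal family $T_1,\dots,T_h$ that is linearly independent over $\F_2$. Its union $J$ contains all the others. The function $Y=\sum_i\operatorname{sign}(\hat a(T_i))\chi_{T_i}$ is a sum of $h$ independent uniform signs. By Jensen's inequality,
\[
\gamma^2h\le\gamma\,\E[aY]\le\ln\E[a\exp(\gamma Y)]\le\ln R+\gamma^2h/2 .
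\]
Hence $h\le2\gamma^{-2}\ln R$, and $|J|\le nh$.
\end{proof}

\emph{Parameters.} Put $r=2c$, $t=(4r+2)^2$ and $\ell=\lceil t/\eps\rceil$. Choose $\eta\in(0,1)$ with $1+k\eta\le(1+k\eps)(1-\eta)$. Fix $d$, $q$, $X$ and the lines $L_x$ so that Lemmas~\ref{lem:code} and~\ref{lem:sparse} both apply. Take $\mu$ from Lemma~\ref{lem:mu}, and set
\[
\|\mu\|=\sum_u|\mu(u)|,\qquad\gamma=\frac{\eps}{4\cdot2^n\|\mu\|},\qquad\tau_0=(1/2-\eps)k|X| .
\]
These are constants. Only a new dimension $D$ will tend to infinity.

\emph{The graph.} The vertices of $U$ are the triples $(p,L,i)$, where $L$ is a line of $\Omega=\F_q^D$, $p\in L$ and $i\in[k]$. Join $(p,L,i)$ to $(p',L',i')$ if $i\ne i'$, $p\ne p'$, and $p'\in L$ or $p\in L'$. This graph is $k$-colorable and has $N\le kq^{2D}$ vertices.

Each $z\in\{0,1\}^\Omega$ defines an independent set
\[
I_z=\{(p,L,i):\ z_p=1\text{ and }z\text{ vanishes on }L\setminus\{p\}\}.
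\]
Each injective affine map $\varphi:A\to\Omega$ defines a set of $k|X|$ vertices
\[
S_\varphi=\{(\varphi(x),\varphi(L_x),i):x\in X,\ i\in[k]\}.
\]
The graph $U[S_\varphi]$ is isomorphic to $\Gamma[X\times[k]]$, where $L_{x,i,j}=L_x$ for $x\in X$ and the other lines are arbitrary. Lemma~\ref{lem:code} gives
\[
\Ind(U[S_\varphi])\le(1+k\eta)n\le(1/k+\eps)|S_\varphi| .
\]
Suppose that a rate LP $Q$ of size at most $N^c$ has $\lambda_Q(S_\varphi)\le\tau_0$ for every such $\varphi$. We derive a contradiction for all large $D$.

\emph{Factorization.} Define $f(u)=\tau_0-k\,|\{x\in X:u\in E_x\}|$ on $\{0,1\}^A$, so that $f(z\circ\varphi)=\tau_0-|S_\varphi\cap I_z|$. By Lemma~\ref{lem:mu}(ii),
\begin{equation}\label{eq:neg}
\int f\,d\mu\le\tau_0-\tfrac12(1-\eps)k|X|=-\tfrac12\eps k|X|\le-\eps\tau_0 .
\end{equation}

We now use the argument of Yannakakis \cite{Yan}. By \eqref{eq:sound} and Farkas' lemma, the function $\tau-\sum_{v\in I_z}w_v$ equals, on $Q$, a nonnegative constant plus a nonnegative combination of the slacks of the inequalities. The coefficients depend only on $z$. For each $\varphi$, evaluate this identity at a fixed point $(\mathbf 1_{S_\varphi},\tau_\varphi,y_\varphi)\in Q$ with $\tau_\varphi\le\tau_0$, and add $\tau_0-\tau_\varphi$. With $M=N^c+2$, we obtain
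\begin{equation}\label{eq:fact}
f(z\circ\varphi)=\sum_{j=1}^Ma_j(z)\,b_j(\varphi),\qquad a_j,b_j\ge0 .
\end{equation}
Discard the terms with $a_j\equiv0$, and rescale the others so that $\E a_j=1$. Since $f\le\tau_0$,
\begin{equation}\label{eq:b}
\sum_jb_j(\varphi)\le\tau_0,\qquad b_j(\varphi)\le\tau_0/\max a_j .
\end{equation}

\emph{Choosing the embedding.} Put $R=M/\gamma$. Call $j$ \emph{peaked} if $\max a_j>R$, and \emph{spread} otherwise. For spread $j$, Lemma~\ref{lem:chang} gives a set $J_j\subseteq\Omega$ of size $O(D)$, with a constant independent of $j$ and $Q$.

Choose $\varphi$ uniformly among all affine maps $A\to\Omega$. It is injective with probability at least $1-n/q^D$. It sends affinely independent points to independent uniform points. So the probability that it sends some $r+1$ affinely independent points into the same set $J_j$, for some spread $j$, is at most
\[
M\,n^{r+1}\bigl(O(D)/q^D\bigr)^{r+1}=O\bigl(D^{2c+1}q^{-D}\bigr).
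\]
For large $D$ we can therefore fix an injective $\varphi$ such that, for every spread $j$, the set $\varphi^{-1}(J_j)$ lies in an $r$-flat $F_j$.

\emph{Integration against $\mu$.} Put
\[
\bar a_j(u)=\E[a_j(z)\mid z\circ\varphi=u]=\sum_{T\subseteq A}\hat a_j(\varphi(T))\,\chi_T(u).
\]
By \eqref{eq:fact}, $f=\sum_jb_j(\varphi)\bar a_j$.

Let $j$ be spread. The terms with $T\subseteq F_j$ add up to the conditional expectation of $a_j$ given the coordinates in $\varphi(F_j)$. This is a nonnegative function of $u|_{F_j}$, so its integral is nonnegative by Lemma~\ref{lem:mu}(i). Every other $T$ has $\varphi(T)\not\subseteq J_j$, and hence $|\hat a_j(\varphi(T))|\le\gamma$. Thus
\[
\int\bar a_j\,d\mu\ge-2^n\gamma\|\mu\|=-\eps/4 .
\]
By \eqref{eq:b}, the spread terms together contribute at least $-\eps\tau_0/4$ to $\int f\,d\mu$.

Let $j$ be peaked. Then $b_j(\varphi)\le\tau_0/R$ by \eqref{eq:b}. Also $0\le\bar a_j\le2^n$, because $\bar a_j$ has mean $1$ on $2^n$ points. The peaked terms together contribute at least
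\[
-M(\tau_0/R)\,2^n\|\mu\|=-\eps\tau_0/4 .
\]
Hence $\int f\,d\mu\ge-\eps\tau_0/2$. This contradicts \eqref{eq:neg} and proves Theorem~\ref{thm:lp}. \hfill$\square$

\section{Directions for Further Research}\label{sec:further}

We have determined the best factors on $k$-colorable graphs for polynomial-size linear programs, but not for all efficient algorithms. The natural conjecture is that it is NP-hard to distinguish $\Ind(G)\le\eps N$ from $\Ind(G)\ge(1/2-\eps)N$. By the product in the proof of Theorem~\ref{thm:red}, this would make both constants in \eqref{eq:afm} optimal unless $\mathrm P=\mathrm{NP}$. We have not proved it. A reduction from an NP-complete problem would have to exclude nonlinear codes of every block length, and it could not always do so by exhibiting a large independent set unless $\mathrm{NP}=\mathrm{coNP}$. Intermediate goals are a version of Theorem~\ref{thm:lp} for semidefinite programs and an exponential bound on LP size.

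The block length $b$ in Theorem~\ref{thm:ptas} comes from a limit with no known rate of convergence. Making it effective amounts to computing $\Ind$ to any prescribed accuracy on the family in question. It also remains open whether the exceptional radii in Theorem~\ref{thm:udg} can be removed, and whether $\Ind$ has a $(1+\eps)$-approximation on all disk graphs.

\end{document}
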